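\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Minimal square-free Berge graphs with no even pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is strict quasi-parity if each of its induced subgraphs is a
clique or has an even pair.  Hougardy conjectured in 1991 that every
minimal graph outside this class is an odd hole, an antihole or the
line-graph of a bipartite graph.  We disprove this conjecture, even
for square-free graphs.  For every $g$ we construct infinitely many
counterexamples that are Berge and have clique number $4$, maximum
degree $13$ and no hole of length less than~$g$.
\end{abstract}

\noindent{\bf Keywords}: Berge graph, even pair, strict quasi-parity
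graph, line-graph, square

\section{Introduction}

A graph is \emph{perfect} when the chromatic number and the clique
number agree on all of its induced subgraphs.  An induced cycle of
length at least four is called a \emph{hole}, its complement is an
\emph{antihole}, and a hole of length four is a \emph{square}.  The
graphs in which all holes and antiholes have an even number of
vertices are the \emph{Berge graphs}.  By the Strong Perfect Graph
Theorem of Chudnovsky, Robertson, Seymour and Thomas \cite{CRST}, they
are exactly the perfect graphs.

Two non-adjacent vertices form an \emph{even pair} if no chordless
path of odd length joins them.  It follows from the work of Fonlupt
and Uhry \cite{FU} and of Meyniel \cite{Mey} that a minimal imperfect
graph has no even pair.  Meyniel called a graph \emph{strict
quasi-parity} if each of its induced subgraphs is a clique or has an
even pair.  Such graphs are therefore perfect, and they include many
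of the classical families of perfect graphs; see \cite{survey}.  Even
pairs were later used by Chudnovsky and Seymour \cite{CS09} to shorten
the proof of the Strong Perfect Graph Theorem by some fifty pages.

It is natural to ask which induced subgraphs keep a graph out of this
class.  Let us call a graph an \emph{obstruction} if it is not a
clique and has no even pair, while each of its proper induced
subgraphs is a clique or has an even pair.  Odd holes and antiholes on
at least five vertices are obstructions.  Others are found among
line-graphs, since the line-graph of a $3$-connected bipartite graph
has no even pair \cite{H95}.  Hougardy proposed that nothing else
occurs.

\begin{conjecture}[\cite{H91}; see also \cite{AIM,survey}]\label{conj}
Every obstruction is an odd hole, an antihole, or the line-graph of a
bipartite graph.
\end{conjecture}

The conjecture is known to hold for planar graphs \cite{LMR},
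claw-free graphs \cite{LM}, bull-free graphs \cite{FMP} and
diamond-free graphs \cite{KS}.  In the same direction, Chudnovsky and
Seymour \cite{CS12} showed that every $3$-connected Berge graph with
clique number at most three, no clique cutset and no even pair is the
line-graph of a bipartite graph or the complement of one.

Further evidence came from square-free graphs.  A \emph{prism} is
formed by two disjoint triangles linked by three disjoint paths, with
no further edge, and it is \emph{odd} if the three paths have odd
length.  Maffray and Trotignon \cite{MT} found even pairs in Berge
graphs with no prism and no antihole on five or more vertices.
Maffray went on to prove the following.

\begin{theorem}[\cite{Maf}]\label{thm:Maf}
Every square-free Berge graph with no odd prism is strict
quasi-parity.
\end{theorem}

Chudnovsky, Maffray, Seymour and Spirkl \cite{CMSS} reached the same
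conclusion for square-free Berge graphs that contain no line-graph of
a bipartite subdivision of $K_4$ and no prism with a linking path of
length one.  (The last hypothesis was added in their corrigendum.)
Thus a square-free Berge obstruction always contains certain
line-graphs.  Our main result is that it can nevertheless be very far
from being a line-graph.

\begin{theorem}\label{thm:main}
Let $g\ge 6$ be an integer and let $J$ be a $3$-edge-connected cubic
multigraph.  There is an obstruction $G$ that is Berge, has clique
number $4$ and maximum degree $13$, has no hole of length less than
$g$, and contains a subdivision of $J$ and $|V(J)|$ disjoint claws as
induced subgraphs.  For $g=6$ one can take $|V(G)|=116\,|V(J)|$.
\end{theorem}

Here a \emph{claw} is the graph $K_{1,3}$.  Holes, antiholes and
line-graphs have no induced claw, so Conjecture~\ref{conj} is false.
It cannot be repaired by allowing finitely many exceptions, by
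allowing the deletion of a bounded number of vertices, or by excluding
finitely many holes.  Taking for $J$ three parallel edges gives a
square-free counterexample on $232$ vertices.

The construction is derived from the proof of Theorem~\ref{thm:Maf}.
Maffray considers a strip, that is, a family of even paths, called
rungs, between two cliques $A$ and $B$.  For $b\in B$ he sets
$a<_b a'$ when some odd chordless path from $a\in A$ to $b$ has
$a'\in A$ as its second vertex, and symmetrically for $B$.  He proves
that these relations are orders unless two rungs converge, and that
mutually maximal elements then form an even pair.  We use this
dichotomy in the opposite direction.  We build a strip, called a
switch, whose rungs converge so that $A$ has no maximal element, and
whose vertices consequently lie in no even pair.  Switches are
assembled into line-graphs in which some even pairs survive.  These
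pairs are destroyed by vertices modelled on the major neighbors of
\cite{CRST,Maf}.  Such vertices would normally create new even pairs,
and we prevent this by taking them from the end cliques of further
switches.  Maximal elements reappear when vertices are deleted, and
this is used in the proof of minimality.

We end the introduction with our conventions.  Apart from $J$, all
graphs are simple.  The length of a path is the number of its edges.
We identify an induced subgraph $S$ with its vertex-set, and $N[S]$
denotes $S$ together with all its neighbors.  Two sets are
\emph{complete} to each other if all edges between them are present.
A vertex $b$ \emph{dominates} a vertex $b'$ if $N[b']\subseteq N[b]$,
and two vertices that dominate each other are \emph{twins}.  A vertex
is \emph{simplicial} if its neighbors form a clique (possibly empty).
The line-graph of $H$ is denoted by $L(H)$.  Its chordless paths of
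length $\ell$ correspond to the paths of $H$ of length $\ell+1$, and
its holes correspond to the cycles of $H$ of length at least four.

\section{Obstructions}

Every graph that is not a clique and has no even pair contains an
obstruction as an induced subgraph.  We will need three standard
properties of obstructions.

\begin{lemma}\label{lem:obs}
Let $F$ be an obstruction.  Then: \\
(i) $F$ has no clique cutset and no simplicial vertex. \\
(ii) $F$ has no twins. \\
(iii) If $F$ has no odd hole, then all its vertices have degree at
least three.
\end{lemma}
\begin{proof}
(i) Suppose that $V(F)$ is partitioned into a clique $K$ and two
non-empty sets $V_1,V_2$ with no edge between them.  A chordless path
with both ends in $K\cup V_i$ stays in that set, so an even pair of
$K\cup V_i$ would be an even pair of $F$.  Hence both sets $K\cup V_i$
are cliques.  But then any vertex of $V_1$ and any vertex of $V_2$
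form an even pair.  So there is no clique cutset.  As $F$ is not a
clique, the neighborhood of a simplicial vertex would be one.

(ii) If $u,u'$ are twins, then $F\setminus u'$ is not a clique, so it
has an even pair.  An odd chordless path of $F$ joining this pair has
$u'$ in its interior, and therefore avoids $u$.  Replacing $u'$ by $u$
gives such a path in $F\setminus u'$, a contradiction.

(iii) By (i), a vertex $c$ of degree at most two has two non-adjacent
neighbors $a,b$.  Every chordless path from $a$ to $b$ other than
$a$-$c$-$b$ forms a hole with $c$.  So $\{a,b\}$ is an even pair, a
contradiction.
\end{proof}

\section{Strips}

Our strips are a special case of those in \cite{CRST,Maf}.  Let $H$ be
a $2$-connected bipartite graph, and let $s,t$ be non-adjacent
vertices on different sides of $H$.  Let $A$ and $B$ be the sets of
edges incident with $s$ and $t$ respectively.  We call $S=L(H)$ a
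\emph{strip} with \emph{terminals} $A$ and $B$.  The terminals are
disjoint cliques with no edge between them, and deleting either of
them leaves $S$ connected.  A \emph{rung} is a chordless path of $S$
from $A$ to $B$ with no interior vertex in $A\cup B$.  Rungs
correspond to the paths of $H$ from $s$ to $t$, so they have even
length.

We say that $S$ is a \emph{strip of $G$} if it is an induced subgraph
of $G$ and, for every vertex of $G\setminus S$, the set of its
neighbors in $S$ is $A$, $B$ or empty.  In the first two cases the
vertex is an \emph{outside neighbor} of the terminal in question.  A
component of $G\setminus N[S]$ is \emph{full} if each terminal has an
outside neighbor that has a neighbor in this component.

\begin{lemma}\label{lem:trace}
Let $S$ be a strip of $G$, and let $Q$ be a chordless path or a hole
of $G$ that is not contained in $S$.  Every component of $Q\cap S$
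that contains no end of $Q$ is a rung or a single vertex of a
terminal.
\end{lemma}
\begin{proof}
Such a component $C$ is a path.  Each end $y$ of $C$ has a neighbor on
$Q$ outside $S$, so $y$ lies in a terminal and that neighbor is
complete to this terminal.  As $Q$ has no triangle, $y$ is the only
vertex of $C$ in this terminal.  The lemma follows.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $S$ be a strip of $G$, and let $u\in S$ and $u'\notin S$ be
non-adjacent.  If $u'$ has a neighbor in $S$ or lies in a full
component, then $\{u,u'\}$ is not an even pair of $G$.
\end{lemma}
\begin{proof}
If $u'$ has a neighbor in $S$, we may assume that it is an outside
neighbor of $A$.  Then $u\notin A$, and we let $Q$ be the one-vertex
path $u'$.  Otherwise we may assume by symmetry that $u\notin A$, and
we let $Q$ be a chordless path from an outside neighbor of $A$ to $u'$
whose other vertices are in the full component.

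Now $u$ is an edge $y_1y_2$ of $H$ that is not incident with $s$.  As
$H$ is $2$-connected, it has a path $y_1$-$y_2$-$\cdots$-$s$ and a
path $y_2$-$y_1$-$\cdots$-$s$, and their lengths have different
parities.  So $S$ has chordless paths of both parities that start at
$u$ and meet $A$ exactly in their last vertex.  Each of them, followed
by $Q$, is a chordless path from $u$ to $u'$.
\end{proof}

\subsection{Building a switch}

From now on $g\ge 6$ is fixed.  Let $R$ be a $3$-connected cubic graph
of girth $\gamma\ge g/2$.  For $g=6$ we take $R=K_4$.  In general,
cubic graphs of every girth exist \cite{ES}, and the smallest ones are
$3$-connected \cite{FHR}.

Let $r$ be a vertex of $R$, with neighbors $s,p,q$.  Take two disjoint
copies of $R\setminus r$, and call $t,p',q'$ the vertices of the
second copy that correspond to $s,p,q$.  Adding the edges $st$, $pp'$,
$qq'$ gives a cubic graph $R^*$.  It is $3$-connected.  Indeed, if one
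vertex is deleted from each copy, then both copies stay connected and
one of the three new edges survives.  If two vertices are deleted from
the same copy, then the other copy plays the role of $r$.

Let $H$ be obtained from $R^*$ by deleting $st$ and subdividing once
every other edge except $pp'$ and $qq'$.  Then $H$ is $2$-connected
and bipartite, the original vertices of the two copies being on
different sides.  Moreover $H\setminus\{s,t\}$ is connected.  The
strip $L(H)$, with terminals given by $s$ and $t$, is called a
\emph{switch}.  Each terminal has two vertices, and they have degree
two in the switch.  For $R=K_4$, the graph $H$ consists of two
hexagons joined by two edges, and the switch has $14$ vertices.

A path of $R\setminus r$ between two of $s,p,q$ has length at least
$\gamma-2$.  So every cycle of $H$ has length at least
$\min\{2\gamma,4\gamma-6\}=2\gamma$, and every path of $H$ from $s$ to
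$t$ has length at least $4\gamma-7\ge 2\gamma-1$.  Hence:
\begin{equation}\label{eq:long}
\mbox{In a switch, holes have length $\ge g$ and rungs have length
$\ge g-2$.}
\end{equation}

The next lemma is a variant of Hougardy's result \cite{H95} on
$3$-connected bipartite graphs.

\begin{lemma}\label{lem:inside}
Let $G$ have no odd hole, and let $S$ be a switch that is a strip of
$G$ and has a full component.  Then no two vertices of $S$ form an
even pair of $G$.
\end{lemma}
\begin{proof}
Let $Q$ be a shortest path from an outside neighbor of $A$ to an
outside neighbor of $B$ with interior in the full component.  It forms
a hole with any rung, so it has even length.  Thus $S\cup Q$ induces
$L(H^+)$, where $H^+$ is obtained from $H$ by adding a path of odd
length from $s$ to $t$.  Note that $H^+$ is a bipartite subdivision of
$R^*$.

Suppose that two disjoint edges $ab$ and $cd$ of $H$ form an even pair
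of $G$, where $a,c$ are on the same side.  A path
$a$-$b$-$\cdots$-$d$-$c$ of $H^+$ would have even length, and would
give an odd chordless path of $G$ between $ab$ and $cd$.  So $\{a,c\}$
separates $b$ from $d$ in $H^+$.  Likewise $\{b,d\}$ separates $a$
from $c$.

The graph $R^*$ stays connected after the deletion of any two elements
(vertices or edges).  So the vertices of $R^*$ that remain in
$H^+\setminus\{a,c\}$ are all in one component.  One of $b,d$, say
$b$, is in another component.  Then $b$ is a subdivision vertex of
$H$.  Its two neighbors are vertices of $R^*$, so they must be $a$ and
$c$.  But the same argument applied to $\{b,d\}$ shows that one of
$a,c$ is a subdivision vertex, a contradiction.
\end{proof}

\begin{lemma}\label{lem:whole}
Let $G$ have no odd hole, let $S$ be a switch that is a strip of $G$,
and let $F$ be an induced subgraph of $G$ that is an obstruction.
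Then either: \\
$\bullet$ $S\subseteq F$, and each terminal has an outside neighbor in
$F$, or \\
$\bullet$ $F\cap S$ consists of at most one vertex from each terminal.
\end{lemma}
\begin{proof}
View $F\cap S$ as a set $E$ of edges of $H$, and let $d(y)$ be the
number of edges of $E$ at a vertex $y$.  Call an edge of $H$
\emph{central} if it is incident with neither $s$ nor $t$.  If $E$ has
no central edge, then two vertices of $F$ in the same terminal would
be twins in $F$, so the second item holds.

Suppose that $E$ has a central edge $yy'$.  Its degree in $F$ is
$d(y)+d(y')-2$, so $d(y)+d(y')\ge 5$ by Lemma~\ref{lem:obs}.  If $y'$
is a subdivision vertex, this forces $d(y')=2$ and $d(y)=3$.  If $yy'$
is $pp'$ or $qq'$, then each of $y,y'$ is incident with a second edge
of $E$.  That edge is central and has a subdivision vertex as an end,
so $d(y)=d(y')=3$ by the previous case.  Thus every edge of $H$ that
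meets a central edge of $E$ is in $E$.  Since $H\setminus\{s,t\}$ is
connected, we obtain $E=E(H)$.  Finally, a vertex of a terminal has
degree two in $S$ and at least three in $F$, so the first item holds.
\end{proof}

\section{Cells}

Subscripts in $\{0,1,2\}$ are understood modulo $3$.  We define a
graph $W$ from seven vertices $h$, $h_0,h_1,h_2$, $h_0^*,h_1^*,h_2^*$.
Add the edges $o_1=hh_1$ and $o_2=hh_2$.  For each $i$, add the edge
$e_i=h_ih_i^*$ and a new copy of $H$ in which $s=h_i^*$ and
$t=h_{i+1}$.  The graph $W$ is $2$-connected and bipartite, with
$h_0,h_1,h_2$ on one side and $h,h_0^*,h_1^*,h_2^*$ on the other.  So
$L(W)$ is a strip, with terminals given by $h$ and $h_0$.  We call it
a \emph{half-cell}.

Let $W'$ be a disjoint copy of $W$, with primed notation, and join
$h_0$ to $h_0'$ by an edge $z$.  We also write $o_0=o_0'=z$.  The
line-graph of the resulting bipartite graph is a \emph{cell}.  It
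consists of six switches $S_i,S_i'$, called \emph{inner}, and eleven
vertices $z,o_1,o_2,o_1',o_2',e_i,e_i'$, called \emph{plain}.  Up to
the symmetry between the two halves, their adjacencies are as follows.
\begin{itemize}
\item
The edges between plain vertices are $o_1o_2$ and $o_ie_i$
($i=0,1,2$).  In particular the plain vertices induce a forest.
\item
One terminal of $S_i$ has $e_i$ as its only outside neighbor.  The
outside neighbors of the other terminal are $o_{i+1}$ and $e_{i+1}$.
\end{itemize}
The cliques $\{o_1,o_2\}$ and $\{o_1',o_2'\}$ are the \emph{ports} of
the cell.

\begin{lemma}\label{lem:cell}
Let $C$ be a chordless path in a cell. \\
(i) If $C$ joins the two ports and has exactly one vertex in each,
then it has even length and meets an inner switch. \\
(ii) If $C$ joins $z$ to a port and has exactly one vertex in that
port, then it has odd length.
\end{lemma}
\begin{proof}
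In (i), $C$ corresponds to a path from $h$ to $h'$, and these vertices
are on different sides.  Also, the ports lie in different components
of the forest of plain vertices.  In (ii), since $z$ is a bridge, $C$
corresponds up to symmetry to a path from $h_0'$ to $h$, and these
vertices are on the same side.
\end{proof}

\subsection{Assembling the graph}

Let $J$ be a $3$-edge-connected cubic multigraph.  It has no loop and
no cutvertex, and by Petersen's theorem it has a perfect matching $M$.
Take a cell $P_v$ for each vertex $v$ of $J$.  Let $D_v$ be the set of
its plain vertices, $O_v$ and $O_v'$ its ports, and $z_v$ its vertex
$z$.  Take also a switch for each edge of $J$, called an \emph{outer}
switch, and assign its two terminals to the two ends of the edge.  The
cells and the outer switches are pairwise disjoint, and we call them
the \emph{pieces}.

Three terminals are assigned to each vertex $v$ of $J$.  Call $X_v$
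the one that comes from the edge of $M$, and $K_v,K_v'$ the other two.
The graph $G$ is obtained from the union of the pieces by making, for
every $v$,
\begin{center}
$K_v$ complete to $O_v$, \quad $K_v'$ complete to $O_v'$, \quad and
$X_v$ complete to $D_v$.
\end{center}
Note that every inner or outer switch is a strip of $G$.

The vertices of $X_v$ have degree $13$, and all other vertices have
degree at most $8$.  Each piece is the line-graph of a bipartite graph
of maximum degree at most four.  A clique that is not in a piece lies
in some $K_v\cup O_v$, $K_v'\cup O_v'$ or $X_v\cup D_v$, and $D_v$
induces a forest.  So $G$ has clique number $4$.  One rung from each
outer switch and one vertex from each port together induce a
subdivision of $J$.  For each $v$, the vertex $z_v$ and one vertex
from each of $X_v,O_v,O_v'$ induce a claw.  When $R=K_4$ a cell has
$95$ vertices, so $|V(G)|=95\,|V(J)|+14\,|E(J)|=116\,|V(J)|$.

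There remains to examine the holes of $G$ and to prove that $G$ is an
obstruction.

\subsection{Controlling the parities}

Give color $0$ to the vertices $z_v$ and to the vertices in the
terminals of the outer switches.  Give color $1$ to the vertices in
the ports.  The other vertices get no color.  A vertex $u$ of an
induced subgraph $F$ of $G$ is \emph{bare} in $F$ if, for some $v$,
one of the following holds:
\begin{itemize}
\item[(a)] $u\in X_v$, and $u$ has no neighbor in $F$ that lies in its
own switch;
\item[(b)] $u=z_v$, and $F\cap X_v=\emptyset$;
\item[(c)] $u\in O_v\cup O_v'$, and $u$ has no neighbor in
$F\cap P_v$.
\end{itemize}

\begin{lemma}\label{lem:parity}
(i) Every hole of $G$ has even length at least $g$.  Consequently $G$
is Berge. \\
(ii) In any induced subgraph $F$ of $G$, two bare vertices of the same
color form an even pair.
\end{lemma}
\begin{proof}
By the definition, two bare vertices of the same color are not
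adjacent.  Let $Q$ be a hole of $G$, or a chordless path of $F$
between two such vertices.  We first show that $Q$ has even length.
This is clear for a hole that lies in one piece, so assume that $Q$ is
not such a hole.

The outside neighbors of a terminal of an inner switch form a clique.
Hence Lemma~\ref{lem:trace} gives the following.
\begin{equation}\label{eq:cross}
\begin{minipage}{0.85\textwidth}
If a hole or chordless path meets an inner switch $S$, is not
contained in $S$ and has no end in $S$, then it contains a rung of $S$
and an outside neighbor of each terminal of $S$.
\end{minipage}
\end{equation}
Suppose that, for some $v$, $Q$ contains a vertex $x\in X_v$ and meets
an inner switch of $P_v$.  The two outside neighbors given by
(\ref{eq:cross}) are adjacent to $x$.  So $Q$ is a hole that consists
of a rung and three more vertices, and its length is even.  We may
therefore assume that this happens for no $v$.

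Call \emph{segment} any component of the intersection of $Q$ with a
piece.  By Lemma~\ref{lem:trace} and condition~(a), a segment in an
outer switch is a rung or a single vertex of a terminal.  So it has
even length and its ends have color~$0$.  We claim that:
\begin{equation}\label{eq:seg}
\begin{minipage}{0.85\textwidth}
A segment $C$ in a cell $P_v$ is a single vertex of a port, or a path
as in Lemma~\ref{lem:cell}(i), or a path as in
Lemma~\ref{lem:cell}(ii) such that $z_v$ is an end of $Q$.
\end{minipage}
\end{equation}
First suppose that $Q$ contains some $x\in X_v$.  Then all vertices of
$C$ are plain and adjacent to $x$, so $C$ is a single vertex $y$.  If
$y$ is an end of $Q$, then it does not satisfy (b), so it is in a
port.  Otherwise, its neighbor on $Q$ other than $x$ is outside
$P_v\cup X_v$, hence in $K_v\cup K_v'$, and again $y$ is in a port.
Now suppose that $Q$ avoids $X_v$.  If $C$ contains an end of $Q$ that
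satisfies (c), then $C$ is that single vertex.  Otherwise each end of
$C$ either is $z_v$ and an end of $Q$, or has a neighbor on $Q$ in
$K_v\cup K_v'$.  In the latter case it lies in a port, and it is the
only vertex of $C$ in that port because $Q$ has no triangle.  Also
$C\neq\{z_v\}$, since all neighbors of $z_v$ are in $P_v\cup X_v$.
Thus (\ref{eq:seg}) holds.

By Lemma~\ref{lem:cell}, a segment has odd length exactly when its
ends have different colors.  Every edge of $Q$ between two segments
joins a port to a terminal of an outer switch, so its ends have
different colors.  Adding up along $Q$, we see that $Q$ has even
length.  This proves (ii).

Now suppose that $Q$ is a hole of length less than $g$.  By
(\ref{eq:long}), it is not contained in a switch and contains no rung
of a switch.  By (\ref{eq:cross}) it avoids all inner switches.  As
$D_v$ induces a forest, $Q$ does not lie in one piece.  So the
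preceding analysis applies, and all segments are single vertices.
Then $Q$ has at most one vertex in each of the cliques
$K_v,O_v,X_v,O_v',K_v'$, and each of its edges joins two consecutive
cliques of such a list.  No cycle has this property.

Finally, the antihole on five vertices is a hole and every larger
antihole contains a square, so $G$ is Berge.
\end{proof}

\subsection{Excluding even pairs}

\begin{lemma}\label{lem:noep}
The graph $G$ has no even pair.
\end{lemma}
\begin{proof}
We first claim that:
\begin{equation}\label{eq:inner}
\mbox{No even pair contains a vertex of an inner switch.}
\end{equation}
Consider the switch $S_i$ of a cell $P_v$, and delete $N[S_i]$.  The
plain vertices that disappear are $e_i,o_{i+1},e_{i+1}$.  The
remaining vertices of $D_v$ are adjacent to $X_v$, each port keeps a
vertex, and every other inner switch keeps a plain neighbor ($o_{j+1}$
for $S_j$, and $e_j'$ for $S_j'$).  So $G\setminus N[S_i]$ is
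connected.  It is full because it contains $X_v$.  Now
(\ref{eq:inner}) follows from Lemmas~\ref{lem:exit}
and~\ref{lem:inside}.

Next we claim that:
\begin{equation}\label{eq:outer}
\mbox{No even pair contains a vertex of an outer switch.}
\end{equation}
Let $S$ be the switch of an edge $f$ of $J$, with ends $v,w$.  If
$f\notin M$, then $N[S]\setminus S$ consists of one port of $P_v$ and
one port of $P_w$.  Since $J\setminus f$ is connected, we see as above
that $G\setminus N[S]$ is connected, and it is full because it
contains $X_v$ and $X_w$.  If $f\in M$, then
$N[S]\setminus S=D_v\cup D_w$.  The components of $G\setminus N[S]$
are the inner switches of $P_v$ and $P_w$, and the components of
$G\setminus(S\cup P_v\cup P_w)$.  There is at least one component of
the second kind.  Each of them has neighbors in both $D_v$ and $D_w$,
since $J$ has no cutvertex, and so it is full.  In either case,
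(\ref{eq:outer}) follows from (\ref{eq:inner}) and
Lemmas~\ref{lem:exit} and~\ref{lem:inside}.

So both vertices of an even pair are plain.  We claim that:
\begin{equation}\label{eq:half}
\mbox{No even pair contains a vertex of a half-cell.}
\end{equation}
Let $Y$ be the half-cell of $P_v$ that contains $O_v$, and let
$G^-=G\setminus X_v$.  Then $Y$ is a strip of $G^-$.  The outside
neighbors of one terminal are the vertices of $K_v$, and the only
outside neighbor of the other is $z_v$.  Let
$Z=G^-\setminus(Y\cup K_v\cup\{z_v\})$.  The pieces that correspond to
the vertices and edges of $J\setminus v$ induce a connected graph.
The three outer switches at $v$, deprived of the terminals $X_v$ and
$K_v$, are connected and attached to that graph, and the other
half-cell of $P_v$ is attached to $K_v'$.  So $Z$ is connected.  It
contains $e_0'$ and neighbors of $K_v$, so it is full.  By
Lemma~\ref{lem:exit} applied in $G^-$, no plain vertex outside $Y$
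forms an even pair with a vertex of $Y$.

It remains to give an odd chordless path for each pair of non-adjacent
plain vertices of $Y$.
\begin{itemize}
\item
For $\{e_1,e_2\}$, take $e_1$-$o_1$-$o_2$-$e_2$.
\item
For $\{o_i,e_j\}$ with $i\in\{1,2\}$ and $j\neq i$, go from $o_i$ to
$e_i$, and then through a rung of $S_i$ to $e_{i+1}$.  If $j=i+2$,
continue through a rung of $S_{i+1}$ to $e_{i+2}$.
\item
For $\{e_0,e_i\}$ with $i\in\{1,2\}$, let $Q$ be a chordless path from
$z_v$ to a vertex of $K_v$ with interior in $Z$.  It forms a hole with
any rung of $Y$, so it has even length.  Take $e_0$-$Q$-$o_i$-$e_i$.
\end{itemize}
Thus (\ref{eq:half}) holds.

The only pairs left are those of the form $\{z_v,z_w\}$.  Let $Q$ be a
shortest path from $K_v$ to $z_w$ in the connected graph induced by
the switch that contains $K_v$ and the pieces of $J\setminus v$.  Let
$C$ be a shortest path from $z_v$ to $O_v$ in $P_v$, which has odd
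length by Lemma~\ref{lem:cell}.  Pick $x\in X_v$ and $o\in O_v$.  Then
$C$-$Q$ and $z_v$-$x$-$o$-$Q$ are chordless paths from $z_v$ to $z_w$,
and their lengths have different parities.  So $\{z_v,z_w\}$ is not an
even pair.
\end{proof}

\subsection{Proving minimality}

By Lemma~\ref{lem:noep}, some induced subgraph $F$ of $G$ is an
obstruction.  We will show that $F=G$.  Say that a switch or a cell is
\emph{whole} if it is contained in $F$.  We use Lemmas~\ref{lem:obs}
and~\ref{lem:whole} throughout.

\begin{lemma}\label{lem:wholecell}
For each $v$, either $P_v$ is whole, or $F\cap P_v$ is empty, or
$F\cap P_v$ is a single vertex of a port.
\end{lemma}
\begin{proof}
A vertex of $F$ in an inner switch that is not whole would be
simplicial.  So every inner switch is whole or disjoint from $F$.  We
claim that:
\begin{equation}\label{eq:dom}
\begin{minipage}{0.85\textwidth}
If $S_i$ is whole, then $e_i,o_{i+1},e_{i+1}\in F$, and neither of
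$o_{i+1},e_{i+1}$ dominates the other in $F$.
\end{minipage}
\end{equation}
This is the maximal element argument of \cite{Maf} in its simplest
form.  We know that $F$ contains $e_i$ and at least one of
$o_{i+1},e_{i+1}$.  If the claim fails, we can write
$\{o_{i+1},e_{i+1}\}=\{b,b'\}$, where $b\in F$ and $b'$ is either not
in $F$ or dominated by $b$ in $F$.  Let $Q$ be any chordless path of
$F$ from $e_i$ to $b$.  It does not contain $b'$.  If it meets $S_i$,
then by (\ref{eq:cross}) its interior is a rung.  Otherwise it forms a
hole with any rung of $S_i$.  In both cases $Q$ has even length.  So
$\{e_i,b\}$ is an even pair of $F$, a contradiction.  Thus
(\ref{eq:dom}) holds.

Suppose that $S_i$ is whole.  By (\ref{eq:dom}), $F$ has a vertex in
$N[e_{i+1}]\setminus N[o_{i+1}]$.  Such a vertex lies in $S_{i+1}$,
which is therefore whole.  Repeating this, we find that $F$ contains
$z_v$ and the entire half-cell.  Moreover $e_0$ does not dominate
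$o_0=z_v$ in $F$, so $z_v$ has a neighbor in $F$ in the other
half-cell.

On the other hand, if a half-cell has no whole switch, then $F$
contains none of its vertices $e_i$, since they would be simplicial.
So $F$ meets this half-cell only within its port, where $z_v$ has no
neighbor.

It follows that either $P_v$ is whole or none of its switches is.  In
the second case $z_v\notin F$, because it would be simplicial, and $F$
has at most one vertex in each port, because two would be twins.  Such
vertices are bare and have color $1$.  By Lemma~\ref{lem:parity} there
is at most one of them.
\end{proof}

\begin{lemma}\label{lem:min}
$F=G$.
\end{lemma}
\begin{proof}
Say that an edge of $J$ is \emph{broken} if its switch is not whole.
A vertex of $F$ in such a switch lies in a terminal and has no
neighbor in $F$ within the switch.  For a vertex $v$ of $J$, we
examine the three cases of Lemma~\ref{lem:wholecell}.

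Suppose that $F\cap P_v$ is empty.  Then none of $X_v,K_v,K_v'$ has an
outside neighbor in $F$, so the three edges at $v$ are broken.
Moreover $F$ avoids these terminals, since it has no isolated vertex.

Suppose that $F\cap P_v$ is a single vertex $o$, say in $O_v$.  Then
the edge that corresponds to $K_v'$ is broken.  As $o$ is not
simplicial, $F$ meets both $K_v$ and $X_v$.  The two corresponding
edges are not broken, for otherwise $F$ would have a vertex whose only
neighbor is $o$.  Note that $o$ is bare and has color~$1$.

Suppose that $P_v$ is whole.  Then $F$ meets $K_v$, for otherwise the
clique $\{z_v\}\cup(F\cap X_v)$ would separate the two half-cells in
$F$.  The corresponding edge is not broken, for otherwise the vertex
of $F\cap K_v$ would be simplicial.  The same holds for $K_v'$.  If
the edge of $M$ at $v$ is broken, then either $F\cap X_v$ is a single
vertex, which is bare, or it is empty and $z_v$ is bare.

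Let $U$ be the set of vertices $v$ such that $F$ meets $P_v$.  The
first case shows that $U\neq\emptyset$ and that every edge with an end
outside $U$ is broken.  The other two cases show the following.
\begin{equation}\label{eq:broken}
\begin{minipage}{0.85\textwidth}
Each $v\in U$ is incident with at most one broken edge.  If there is
one, then $P_v\cup X_v$ contains a bare vertex, of color $0$ if the
edge is in $M$ and of color $1$ otherwise.
\end{minipage}
\end{equation}
The sets $P_v\cup X_v$ are pairwise disjoint, and by
Lemma~\ref{lem:parity} the graph $F$ has at most one bare vertex of
each color.  If $U\neq V(J)$, then at least three edges leave $U$.
They are all broken, so (\ref{eq:broken}) yields three bare vertices,
a contradiction.  Hence $U=V(J)$.  Now the two ends of a broken edge
would yield two bare vertices of the same color.  So no edge is
broken.  Then only the third case can occur, and every piece is whole.
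\end{proof}

By Lemma~\ref{lem:min} the graph $G$ is an obstruction, and by
Lemma~\ref{lem:parity} it is Berge and has no hole of length less than
$g$.  Its other properties were verified when it was defined.
Theorem~\ref{thm:main} is proved.

\begin{thebibliography}{99}

\bibitem{AIM}
American Institute of Mathematics.  Perfect graphs (problem list).
Entry ``Forbidden subgraphs for the class of strict quasi-parity
graphs'', contributed by F.~Maffray.
\texttt{aimath.org/WWN/perfectgraph}.

\bibitem{CMSS}
M.~Chudnovsky, F.~Maffray, P.~Seymour, S.~Spirkl.  Even pairs and
prism corners in square-free Berge graphs.  \emph{J. Combin. Theory
Ser. B} 131 (2018), 12--39, and corrigendum.

\bibitem{CRST}
M.~Chudnovsky, N.~Robertson, P.~Seymour, R.~Thomas.  The strong
perfect graph theorem.  \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{CS09}
M.~Chudnovsky, P.~Seymour.  Even pairs in Berge graphs.  \emph{J.
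Combin. Theory Ser. B} 99 (2009), 370--377.

\bibitem{CS12}
M.~Chudnovsky, P.~Seymour.  Three-colourable perfect graphs without
even pairs.  \emph{J. Combin. Theory Ser. B} 102 (2012), 363--394.

\bibitem{ES}
P.~Erd\H{o}s, H.~Sachs.  Regul\"are Graphen gegebener Taillenweite mit
minimaler Knotenzahl.  \emph{Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{survey}
H.~Everett, C.M.H.~de Figueiredo, C.~Linhares Sales, F.~Maffray,
O.~Porto, B.A.~Reed.  Even pairs.  In \emph{Perfect Graphs}, Wiley,
2001, 67--92.

\bibitem{FMP}
C.M.H.~de Figueiredo, F.~Maffray, O.~Porto.  On the structure of
bull-free perfect graphs.  \emph{Graphs Combin.} 13 (1997), 31--55.

\bibitem{FU}
J.~Fonlupt, J.P.~Uhry.  Transformations which preserve perfectness and
$h$-perfectness of graphs.  \emph{Ann. Discrete Math.} 16 (1982),
83--95.

\bibitem{FHR}
H.L.~Fu, K.C.~Huang, C.A.~Rodger.  Connectivity of cages.  \emph{J.
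Graph Theory} 24 (1997), 187--191.

\bibitem{H91}
S.~Hougardy.  \emph{Perfekte Graphen}.  Diplomarbeit, Universit\"at
Bonn, 1991.

\bibitem{H95}
S.~Hougardy.  Even and odd pairs in linegraphs of bipartite graphs.
\emph{European J. Combin.} 16 (1995), 17--21.

\bibitem{KS}
A.E.~K\'ezdy, M.~Scobee.  A proof of Hougardy's conjecture for
diamond-free graphs.  \emph{Discrete Math.} 240 (2001), 83--95.

\bibitem{LM}
C.~Linhares Sales, F.~Maffray.  Even pairs in claw-free perfect
graphs.  \emph{J. Combin. Theory Ser. B} 74 (1998), 169--191.

\bibitem{LMR}
C.~Linhares Sales, F.~Maffray, B.A.~Reed.  Recognizing planar strict
quasi-parity graphs.  \emph{Graphs Combin.} 17 (2001), 745--757.

\bibitem{Maf}
F.~Maffray.  Even pairs in square-free Berge graphs with no odd prism.
arXiv:1502.03695, 2015.

\bibitem{MT}
F.~Maffray, N.~Trotignon.  A class of perfectly contractile graphs.
\emph{J. Combin. Theory Ser. B} 96 (2006), 1--19.

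\bibitem{Mey}
H.~Meyniel.  A new property of critical imperfect graphs and some
consequences.  \emph{European J. Combin.} 8 (1987), 313--316.

\end{thebibliography}

\end{document}
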